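\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,nohead,left=2.7cm,right=2.7cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{The Memory of Matching Markets under Population Turnover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper asks whether a matching market with substitutable preferences ever
forgets its initial stable allocation, when workers and firms enter and exit
in arbitrary order and deferred acceptance restores stability after each
shock. We show that the law of aggregate demand is the exact dividing line.
Under the law, the outcome of every history has a closed form, and a market
with \(n\) agents forgets within \(1+\ln n\) generations on average. Any one
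choice function that violates the law, combined with unit-demand agents,
yields markets that remember for \(e^{\Theta(n)}\) generations, the longest
possible order. The same violation makes it PSPACE-complete to predict the
response to a repeated cycle of shocks, and NP-complete to decide whether a
third stable allocation exists. Exponential memory also arises with
independent random preferences, in large markets whose core does not shrink.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A matching market can have many stable allocations, and stability alone does
not say which of them will be observed. In senior-level labor markets, history
makes the selection. The market inherits an allocation, a retirement or a new
position disturbs it, and a chain of offers leads to a new stable allocation
that depends on the old one \citep{Blum1997}. \citet{Yang2023} describes this
dependence for shocks that all push the market in one direction. The
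allocations reachable after such shocks form a lattice, and the order of the
shocks is irrelevant.

Markets are pushed in both directions, however. Workers retire and are
replaced, and firms open and close. The order of events then matters, and the
question becomes how long the past keeps its influence. If the initial
allocation is soon forgotten, preferences and recent turnover determine the
outcome, and a one-time intervention has no lasting effect. If it is
remembered, two markets with the same agents and the same shocks can stay far
apart long after every original participant has been replaced.

We study this question in many-to-many markets with contracts and
substitutable preferences. Each agent leaves at rate one and later returns,
so a unit of time is one generation. Deferred acceptance restores stability
after every entry and exit. The \emph{memory} of a market is the expected
time until its allocation no longer depends on the initial one.

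The main result is a dichotomy (Theorem~\ref{thm:dichotomy}). Fix any domain
of substitutable preferences that includes unit demand. The longest memory of
a market with \(n\) agents is
\[
\Theta(\log n)\quad\text{if the domain satisfies the law of aggregate demand,}
\]
and, provided absences are short, it is
\[
e^{\Theta(n)}\quad\text{otherwise.}
\]
No domain lies in between. In the second case, the difference that persists
involves a fixed fraction of all agents.

Two structural results explain the dichotomy. Under the law of aggregate
demand, re-equilibration decomposes contract by contract
(Theorem~\ref{thm:closed-form}). A contract can carry information about the
initial allocation only as long as both of its parties have been present
without interruption. When the law fails, some offer causes at least two
rejections, and so information can be copied. We show that every such failure
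is enough to simulate every monotone Boolean network
(Theorem~\ref{thm:simulation}). A market can then restore information faster
than turnover destroys it.

The same line separates easy from hard prediction. Under the law of aggregate
demand, the response to a repeated cycle of shocks settles after one round.
Under any violation, it can have exponential period, and predicting it is
PSPACE-complete. It is also NP-complete to decide whether a market has a
stable allocation besides the two side-optimal ones
(Theorem~\ref{thm:complexity}).

Long memory does not require a designed market. We exhibit a model in which
workers draw their lists independently and uniformly, and each firm hires
either one senior worker or a team of juniors. The market has two very
different regimes. It stays in the one where it started for exponentially many
generations, although each departing worker is replaced by a fresh draw
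(Theorem~\ref{thm:random}).

These results bear on three lines of research. The first concerns entry and
exit. \citet{Blum1997}, \citet{Cantala2004}, and \citet{Yang2023} study
shocks in one direction. \citet{Ma1996}, \citet{Blum2002}, and
\citet{Boyle2009} study how the order of entry affects the outcome.
\citet{Rudov2024} studies the fragility of stable matchings under random
blocking in a fixed population. We know of no earlier bounds on how long the
initial allocation matters under entry and exit on both sides.
Theorem~\ref{thm:closed-form} builds on the one-shock formula of
\citet{Yang2023} and the sublattice argument of \citet{Fleiner2003}. The
converse follows the maximal-domain approach of \citet{Hatfield2005}, in which
a given violation is surrounded by unit-demand agents.

The second concerns the computation of the stable set. \citet{Martinez2004}
proposed an algorithm for listing it under substitutability.
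\citet{Bonifacio2022} showed that this algorithm can miss stable matchings and
gave a correct one under the law of aggregate demand. Under that law, the
stable set has a compact representation that can be computed efficiently
\citep{Karzanov2025}. Without it, \citet{En2025} show that every finite
lattice arises and that finding a minimum-cost stable matching is NP-hard,
using choice functions built for the purpose. Theorem~\ref{thm:complexity}
rules out efficient listing, unless \(\mathrm P=\mathrm{NP}\), for each fixed
violation of the law. The view of stable matching as a circuit in which
signals cannot be copied is due to \citet{Mayr1992}. Protecting a memory by
repeated local majority votes is a standard idea in fault-tolerant computation
and coding \citep{Taylor1968,Sipser1996}.

The third concerns large markets. With responsive preferences and short random
lists, few agents have more than one stable assignment
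\citep{Immorlica2005,Kojima2009}. Theorem~\ref{thm:random} shows that this
conclusion does not extend to substitutable preferences.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:states}
represents re-equilibration along a history. Section~\ref{sec:lad} treats the
law of aggregate demand, and Section~\ref{sec:violation} treats its
violations. Section~\ref{sec:dichotomy} proves the dichotomy and the
complexity results. Section~\ref{sec:random} studies random markets, and
Section~\ref{sec:conclusion} closes the paper. Auxiliary lemmas are proved in
the Appendix.

\section{Model and Population Histories}
\label{sec:model}

\subsection{Matching with Contracts}

A \emph{market} has finite sets \(W\) of workers, \(F\) of firms, and \(X\) of
contracts. A contract \(x\) is between a worker \(w(x)\) and a firm \(f(x)\).
For \(Y\subseteq X\), let \(Y_i\) be the contracts in \(Y\) that involve agent
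\(i\), and let \(Y_I=\bigcup_{i\in I}Y_i\) for a set \(I\) of agents on one
side.

Agent \(i\) strictly ranks the subsets of \(X_i\). Its \emph{choice}
\(C_i(Y)\) is the best subset of \(Y_i\), and it \emph{rejects}
\(R_i(Y)=Y_i\setminus C_i(Y)\). Write \(C_I\) and \(R_I\) for the unions over
\(i\in I\), and let
\[
\Gamma_I(Y):=\{x\in X:x\in C_I(Y\cup\{x\})\}
\]
be the contracts that agents in \(I\) are willing to sign at \(Y\).

All preferences are \emph{substitutable}: \(Y\subseteq Z\) implies
\(R_i(Y)\subseteq R_i(Z)\). We use two standard properties
\citep{Aizerman1981}. \emph{Irrelevance of rejected contracts} (IRC) says that
\(C_i(Y)=C_i(Z)\) if \(C_i(Z)\subseteq Y\subseteq Z\). \emph{Path
independence} says that \(C_i(Y\cup Z)=C_i(C_i(Y)\cup Z)\).

\begin{definition}
A choice function \(C\) satisfies the \emph{law of aggregate demand} if
\(Y\subseteq Z\) implies \(|C(Y)|\le|C(Z)|\). It has \emph{unit demand} if it
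selects the best acceptable contract under a fixed ranking.
\end{definition}

\subsection{One-Sided Shocks}

A \emph{population} \(p=(W_p,F_p)\) specifies which agents are present. Let
\(X_p=X_{W_p}\cap X_{F_p}\). An allocation \(Y\subseteq X_p\) is
\emph{stable} in \(p\) if \(C_W(Y)=C_F(Y)=Y\) and no contract in
\(X_p\setminus Y\) belongs to \(\Gamma_{W_p}(Y)\cap\Gamma_{F_p}(Y)\). Under
substitutability, this also excludes blocking by sets of contracts. Let
\(S(p)\) be the set of stable allocations.

Write \(Z\succeq_I Y\) if \(C_I(Y\cup Z)=Z_I\). The set \(S(p)\) is a nonempty
lattice under \(\succeq_{W_p}\) \citep{Blair1988}. An allocation
\(Y\subseteq X_p\) is \emph{firm-quasi-stable} if
\(Y\subseteq C_{F_p}(\Gamma_{W_p}(Y))\), and \emph{worker-quasi-stable} if
\(Y\subseteq C_{W_p}(\Gamma_{F_p}(Y))\).

Order populations by the scarcity of workers:
\[
p\le q\quad\text{if}\quad W_q\subseteq W_p\ \text{ and }\ F_p\subseteq F_q.
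\]
The following facts are Propositions~1, 2, and~4 and Theorems~3, 6, and~10 of
\citet{Yang2023}. They also hold with the two sides exchanged.

\begin{proposition}
\label{prop:known}
Let \(p\le q\).
\begin{enumerate}
\item[(i)] An allocation \(Y\subseteq X_p\) is stable in \(p\) if and only if
\(Y=C_{F_p}(\Gamma_{W_p}(Y))\).
\item[(ii)] For \(Y\in S(p)\) and \(Z\in S(q)\), we have
\(Z\succeq_{W_q}Y\) if and only if \(Y\succeq_{F_p}Z\).
\item[(iii)] Let \(Y\in S(p)\) or \(Y=\emptyset\). Firm-proposing deferred
acceptance in \(q\), started from \(Y_{W_q}\), passes only through
firm-quasi-stable allocations. Each step changes the contracts of at most one
worker. The process ends at the \(\succeq_{W_q}\)-least \(Z\in S(q)\) with
\(Z\succeq_{W_q}Y\).
\end{enumerate}
\end{proposition}

Write \(Y\trianglelefteq Z\) when the equivalent conditions in (ii) hold. For
\(p=q\), this is the order of the stability lattice.

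\begin{definition}
\label{def:reequilibration}
Let the population change from \(p\) to \(q\), and let \(Y\in S(p)\). If
\(p\le q\), the \emph{re-equilibrated allocation} is the least \(Z\in S(q)\)
with \(Y\trianglelefteq Z\). If \(q\le p\), it is the greatest \(Z\in S(q)\)
with \(Z\trianglelefteq Y\).
\end{definition}

By Proposition~\ref{prop:known}, these are the outcomes of firm-proposing and
worker-proposing deferred acceptance, respectively.

\subsection{Histories, Turnover, and Memory}

A \emph{history} is a sequence \(p_0,p_1,\ldots\) in which consecutive
populations are comparable. Every sequence of individual entries and exits is
a history. Given \(Y_0\in S(p_0)\), repeated re-equilibration produces
allocations \(Y_t\in S(p_t)\). A \emph{cycle} is a finite history
\(p_0,\ldots,p_L\) with \(p_L=p_0\).

Under \emph{turnover with return rate} \(\rho>0\), time is continuous and all
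agents are initially present. Independently of the others, each present agent
exits at rate \(1\), and each absent agent returns at rate \(\rho\). A
returning agent may be read as a successor with the same preferences.

\begin{definition}
Expose all initial stable allocations to the same realization of turnover. The
\emph{memory} of the market is the expected time until they have all led to
the same allocation.
\end{definition}

\begin{definition}
A \emph{domain} is a collection of substitutable choice functions that
contains all unit-demand choice functions and is closed under renaming and
deleting contracts. A market is \emph{on} a domain if the choice function of
every agent belongs to it.
\end{definition}

\section{Re-equilibration along a History}
\label{sec:states}

We place the stable allocations of all populations in one ordered set, by
adapting the operator of \citet{Fleiner2003} and \citet{Hatfield2005}.

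A \emph{state} is a pair \(s=(A,B)\) of subsets of \(X\), where \(A\) is
available to workers and \(B\) is available to firms. We identify \(s\) with a
binary vector that has two coordinates for each contract \(x\), namely the
indicators of \(x\in A\) and of \(x\notin B\). States are ordered
coordinatewise. Define
\[
G_p(A,B):=\bigl(X_{F_p}\setminus R_F(B),\;X_{W_p}\setminus R_W(A)\bigr),
\qquad
Y(s):=A\cap B.
\]
By substitutability, \(G_p(s)\) is weakly increasing in both \(s\) and \(p\).

\begin{lemma}
\label{lem:states}
For every population \(p\):
\begin{enumerate}
\item[(i)] The map \(s\mapsto Y(s)\) sends the fixed points of \(G_p\) onto
\(S(p)\).
\item[(ii)] Let \(s\) be a fixed point of \(G_p\), and let \(q\) be comparable
with \(p\). Iterating \(G_q\) from \(s\) leads to a fixed point \(s'\). It is
the least fixed point above \(s\) if \(p\le q\), and the greatest fixed point
below \(s\) if \(q\le p\). In both cases, \(Y(s')\) is the allocation
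re-equilibrated from \(Y(s)\).
\end{enumerate}
\end{lemma}

Given a history and \(Y_0\), choose a fixed point \(s_0\) of \(G_{p_0}\) with
\(Y(s_0)=Y_0\). Let \(s_t\) be the limit of iterating \(G_{p_t}\) from
\(s_{t-1}\). Then \(Y_t=Y(s_t)\) for all \(t\).

A first consequence extends the sequential shock invariance of
\citet{Yang2023} to histories that change direction. The property and its
proof parallel return-point memory in models of magnetism \citep{Sethna1993}.

\begin{proposition}
\label{prop:invariance}
If \(p_0\le p_t\le p_L\) for all \(t\le L\), then \(Y_L\) is the outcome of
the direct shock from \(p_0\) to \(p_L\).
\end{proposition}

\begin{proof}
Let \(s^*\) be the least fixed point of \(G_{p_L}\) above \(s_0\). For each
\(t\le L\), we have \(s_0\le G_{p_t}(s_0)\) and \(G_{p_t}(s^*)\le s^*\). Hence
\(G_{p_t}\) maps the interval \([s_0,s^*]\) into itself. It follows that
\(s_L\) is a fixed point of \(G_{p_L}\) in this interval, so \(s_L=s^*\).
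\end{proof}

\section{Forgetting under the Law of Aggregate Demand}
\label{sec:lad}

Let \(\ell_t\) and \(u_t\) be the least and greatest fixed points of
\(G_{p_t}\). They depend only on the current population.

\begin{theorem}
\label{thm:closed-form}
If all agents satisfy the law of aggregate demand, then along every history
\[
s_t=(s_{t-1}\vee\ell_t)\wedge u_t,
\]
where \(\vee\) and \(\wedge\) are the coordinatewise maximum and minimum.
\end{theorem}

\begin{proof}
Write \(G=G_{p_t}\), and let \(d(s,s')\) count the coordinates in which two
states differ. For \(A\subseteq A'\), the law of aggregate demand gives
\[
|R_W(A')\setminus R_W(A)|
=|A'\setminus A|-\bigl(|C_W(A')|-|C_W(A)|\bigr)
\le|A'\setminus A|.
\]
The same holds for firms. Hence \(d(G(s),G(s'))\le d(s,s')\) whenever
\(s\le s'\).

Suppose \(p_{t-1}\le p_t\), and put \(v=s_{t-1}\vee\ell_t\). Since
\(G(s_{t-1})\ge s_{t-1}\) and \(G(\ell_t)=\ell_t\), we have
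\(G(v)\ge v\ge\ell_t\). Also,
\[
d(\ell_t,G(v))=d(G(\ell_t),G(v))\le d(\ell_t,v).
\]
Thus \(G(v)=v\). Every fixed point above \(s_{t-1}\) is above \(v\), so
\(s_t=v\). Since \(v\le u_t\), the formula holds.

If \(p_t\le p_{t-1}\), the symmetric argument gives \(s_t=s_{t-1}\wedge u_t\).
Then \(\ell_t\le s_t\le s_{t-1}\), and the formula holds again.
\end{proof}

Thus each coordinate evolves separately. If \(\ell_t\) and \(u_t\) agree on
it, it is reset to their common value. Otherwise it keeps its previous value.

\begin{corollary}
\label{cor:forgetting}
Suppose that all agents satisfy the law of aggregate demand.
\begin{enumerate}
\item[(i)] If a party to contract \(x\) is absent at date \(t\), then at every
date \(t'\ge t\), whether \(x\in Y_{t'}\) does not depend on \(Y_0\).
\item[(ii)] If a cycle of length \(L\) is repeated, then \(Y_{jL}=Y_L\) for
all \(j\ge1\).
\end{enumerate}
\end{corollary}

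\begin{proof}
Suppose \(w(x)\) is absent. Every fixed point \((A,B)\) of \(G_{p_t}\) has
\(x\notin B\), so it has \(x\in A\) exactly when \(f(x)\) is present. The case
of an absent firm is symmetric. Both coordinates of \(x\) are therefore reset
at date \(t\). By Theorem~\ref{thm:closed-form}, their later values depend
only on the history. This proves (i).

Over one cycle, each coordinate is transformed either by a constant map or by
the identity. Both are idempotent, which proves (ii).
\end{proof}

\section{Markets That Violate the Law}
\label{sec:violation}

Fix a substitutable choice function \(C\) that violates the law of aggregate
demand. We assign it to firms. The case of workers is symmetric.

\subsection{Splitters and Network Markets}

\begin{lemma}
\label{lem:splitter}
There are a set \(U\), a contract \(z\notin U\), and distinct \(a,b\in U\)
such that
\[
C(U)=U,\qquad z\in C(U\cup\{z\}),\qquad a,b\notin C(U\cup\{z\}).
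\]
\end{lemma}

A \emph{splitter} is a firm whose choice function is a copy of \(C\)
restricted to \(U\cup\{z\}\). By substitutability, it accepts \(z\) whenever
\(z\) is offered.

A \emph{network} is a finite set \(V\) of nodes with a formula \(\varphi_v\)
for each \(v\in V\). Each formula is a nonempty conjunction of nonempty
clauses, and each clause is a disjunction of unnegated variables from \(V\).
The formulas define an order-preserving map
\(\varphi:\{0,1\}^V\to\{0,1\}^V\).

The associated \emph{network market} contains the following agents for each
node \(v\).
\begin{enumerate}
\item There is a worker \(h_v\), called the \emph{head} of \(v\).
\item For each clause of \(\varphi_v\), there is a \emph{clause firm}, which
has one contract with \(h_v\).
\item If \(v\) occurs \(r\) times in the formulas, there are \(r\) splitters.
Each contract in each copy of \(U\) belongs to a separate new worker. These
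splitters and workers form the \emph{chain} of \(v\).
\end{enumerate}
Contract \(z\) of the first splitter in the chain belongs to \(h_v\). Contract
\(z\) of splitter \(i+1\) belongs to the worker of contract \(a\) at splitter
\(i\). The worker of contract \(b\) at splitter \(i\) has one further
contract, with the firm of the clause that contains the \(i\)th occurrence of
\(v\).

We call the copies of \(z\) and these further contracts \emph{fallbacks}. All
other contracts are \emph{posts}. Workers and clause firms have unit demand
and find all their contracts acceptable. A worker has at most one fallback and
ranks it below his posts. A clause firm has exactly one post and ranks it
below its fallbacks. Remaining rankings are arbitrary. The market is
many-to-one, with at most one contract for each worker--firm pair.

For an allocation \(Y\) in population \(p\), define \(\sigma(Y)\in\{0,1\}^V\)
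by setting \(\sigma_v(Y)=1\) if \(h_v\) is present and holds no post. Node
\(v\) is \emph{intact} in \(p\) if its head, its clause firms, and the chains
of all variables in \(\varphi_v\) are present.

\subsection{The Simulation Theorem}

\begin{theorem}
\label{thm:simulation}
In a network market, each population \(p\) has an order-preserving map
\(g^p:\{0,1\}^V\to\{0,1\}^V\) with the following properties.
\begin{enumerate}
\item[(i)] If \(v\) is intact, then \(g^p_v=\varphi_v\). If \(h_v\) is absent,
then \(g^p_v=0\). If \(p\le q\), then \(g^q\le g^p\).
\item[(ii)] The map \(Y\mapsto\sigma(Y)\) is a bijection from \(S(p)\) to the
fixed points of \(g^p\).
\item[(iii)] Re-equilibration from \(p\) to \(q\) moves \(\sigma\) to the
greatest fixed point of \(g^q\) below it if \(p\le q\), and to the least fixed
point of \(g^q\) above it if \(q\le p\).
\end{enumerate}
\end{theorem}

\begin{proof}
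Given \(p\) and \(\sigma\in\{0,1\}^V\), we declare some fallbacks
\emph{active} and some posts \emph{open}, working down each chain.
\begin{itemize}
\item The fallback of \(h_v\) is active if \(\sigma_v=1\).
\item Offer a splitter the posts of its present workers, together with \(z\)
if \(z\) is active. A post there is open if the splitter is present and
chooses it.
\item The fallback of a worker in a chain is active if he is present and his
post is not open.
\item The post of a clause firm is open if the firm is present and none of its
fallbacks is active.
\end{itemize}
Set \(g^p_v(\sigma)=1\) if \(h_v\) is present and has no open post, and
\(g^p_v(\sigma)=0\) otherwise.

Substitutability and induction along each chain give the following comparison.
\begin{quote}
\((*)\) Let \(p\le q\) and \(\sigma'\le\sigma\). Every fallback active at
\((q,\sigma')\) is active at \((p,\sigma)\). Every post of a worker in \(W_q\)
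that is open at \((p,\sigma)\) is open at \((q,\sigma')\).
\end{quote}
Hence \(g^q(\sigma')\le g^p(\sigma)\). If the whole chain of \(u\) is present,
Lemma~\ref{lem:splitter} shows that all its fallbacks are active when
\(\sigma_u=1\), and none is active when \(\sigma_u=0\). For intact \(v\), the
post of a clause firm of \(v\) is therefore open exactly when the clause is
false. This proves (i).

For (ii), let \(Y\in S(p)\), \(\sigma=\sigma(Y)\), and
\(\Gamma=\Gamma_{W_p}(Y)\). By Proposition~\ref{prop:known}(i), each present
firm holds its choice from \(\Gamma\). A post at a splitter is its worker's
first choice, so it is in \(\Gamma\) whenever he is present. A fallback is in
\(\Gamma\) exactly when its worker is present and holds no post. By induction
along each chain, the posts held at splitters are the open ones, and the
fallbacks in \(\Gamma\) are the active ones.

A present clause firm thus holds its best active fallback if it has one.
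Otherwise it holds its post exactly when that post is in \(\Gamma\). So a head
holds only open posts, and he prefers no open post to what he holds. It
follows that \(\sigma=g^p(\sigma)\), and that \(Y\) is given by the following
rule.
\begin{quote}
\((**)\) Each present worker with an open post holds his best open post. Each
present firm with an active fallback holds its best active fallback. No other
contract is held.
\end{quote}
In particular, \(\sigma\) determines \(Y\).

Conversely, let \(\sigma=g^p(\sigma)\), and define \(Y\) by \((**)\). A
fallback is active exactly when its worker is present and has no open post.
Hence each worker holds at most one contract, \(\sigma(Y)=\sigma\), and the
fallbacks in \(\Gamma_{W_p}(Y)\) are the active ones. An open post of a present
head is in \(\Gamma_{W_p}(Y)\) exactly when it is his best open post. Each
present firm therefore chooses from \(\Gamma_{W_p}(Y)\) what it holds in
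\(Y\). By Proposition~\ref{prop:known}(i), \(Y\) is stable.

For (iii), it suffices to show that, for \(p\le q\), \(Y\in S(p)\), and
\(Z\in S(q)\),
\[
Y\trianglelefteq Z\quad\Longleftrightarrow\quad\sigma(Z)\le\sigma(Y).
\]
If \(Y\trianglelefteq Z\), a head in \(W_q\) who holds a post in \(Y\) also
holds one in \(Z\). This gives \(\sigma(Z)\le\sigma(Y)\). For the converse,
apply \((*)\) and \((**)\) to a worker in \(W_q\). If he holds a post in
\(Y\), he holds a weakly better one in \(Z\). If he holds his fallback in
\(Y\) and no post in \(Z\), that fallback is still active and faces no new
competitor, so he holds it in \(Z\). Hence \(Y\trianglelefteq Z\).
\end{proof}

\section{The Dichotomy}
\label{sec:dichotomy}

\subsection{Logarithmic or Exponential Memory}

\begin{theorem}
\label{thm:dichotomy}
Fix a domain and a return rate \(\rho\). Let \(M(n)\) be the supremum of the
memory over markets on the domain with at most \(n\) agents.
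\begin{enumerate}
\item[(i)] If every choice function in the domain satisfies the law of
aggregate demand, then
\[
\tfrac14\ln(n/4)\le M(n)\le1+\ln n\qquad\text{for all }n\ge4.
\]
\item[(ii)] Otherwise, there is a \(\rho_0\), depending only on the domain,
such that for \(\rho\ge\rho_0\) and all large \(n\),
\[
\tfrac12e^{n/2}\le M(n)\le e^{cn},
\]
where \(c\) depends only on \(\rho\).
\end{enumerate}
The lower bound in (ii) holds for many-to-one markets with a bounded number of
contracts per agent. These markets have two initial allocations whose
successors, with probability at least \(1-e^{-n/2}\), differ for a fixed
positive fraction of all agents at every time up to \(e^{n/2}\).
\end{theorem}

\begin{proof}
\emph{Part (i).} By Corollary~\ref{cor:forgetting}, the initial allocation is
forgotten once every worker has exited. The expected maximum of at most \(n\)
independent exponential times of rate one is at most \(1+\ln n\).

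For the lower bound, take \(\lfloor n/4\rfloor\) disjoint one-to-one markets,
each with two workers, two firms, and two stable matchings. Both matchings of
a component persist until one of its four agents exits. The expected maximum
of \(\lfloor n/4\rfloor\) independent exponential times of rate four is at
least \(\frac14\ln(n/4)\).

\emph{Upper bound in (ii).} Whatever the current population, each agent is
absent one unit of time later with probability at least
\(\eta=(1-e^{-1-\rho})/(1+\rho)\), independently of the others. When all
agents are absent, the only allocation is empty. Hence \(M(n)\le\eta^{-n}\).

\emph{The market for the lower bound.} Let \(d=257\). By
\citet{Friedman2008}, for every large even \(k\) there is a \(d\)-regular graph
on a set \(V\) of \(k\) nodes whose adjacency eigenvalues, except the largest,
are at most \(2\sqrt{d-1}+0.1<d/8\) in absolute value. For \(T\subseteq V\),
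let \(\operatorname{Maj}(T)\) be the nodes with more than half their neighbors
in \(T\), and let \(d_T(v)\) be the number of neighbors of \(v\) in \(T\). The
eigenvalue bound gives
\[
\sum_{v\in V}\left(\frac{d_T(v)}{d}-\frac{|T|}{k}\right)^2\le\frac{|T|}{64}.
\]
If \(|T|\le k/4\), each node of \(\operatorname{Maj}(T)\) contributes at least
\(1/16\) to this sum. Therefore
\begin{equation}
\label{eq:expansion}
|T|\le k/4\quad\Longrightarrow\quad|\operatorname{Maj}(T)|\le|T|/4.
\end{equation}

Let \(\varphi_v\) be the majority of the neighbors of \(v\), written with one
clause for each set of \((d+1)/2\) neighbors. Form the network market, using a
violation \(C\) from the domain. It has \(N=\kappa k\) agents, where
\(\kappa\) depends only on \(C\), and each agent has a bounded number of
contracts. Choose the largest even \(k\) with \(N\le n\). For large \(n\), we
have \(N\ge n/2\) and \(k\ge12\).

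\emph{Persistence.} Call a population \emph{normal} if at most \(k/(8d)\)
agents are absent. An absent agent prevents at most \(d\) nodes from being
intact. So at most \(k/8\) nodes of a normal population fail to be intact.

Let \(q\) be normal. Suppose that \(\sigma\le g^q(\sigma)\), and let
\(T=\{v:\sigma_v=1\}\). Every intact node in \(T\) lies in
\(\operatorname{Maj}(T)\). If \(|T|\le k/4\), then \eqref{eq:expansion} gives
\(|T|\le k/8+|T|/4\). Thus
\begin{equation}
\label{eq:gap}
|T|\le k/6\quad\text{or}\quad|T|>k/4.
\end{equation}
Since \(d\) is odd, the same argument proves \eqref{eq:gap} for
\(T=\{v:\sigma_v=0\}\) when \(\sigma\ge g^q(\sigma)\).

Initially all agents are present, so both \(\sigma\equiv0\) and
\(\sigma\equiv1\) represent stable allocations. Start from \(\sigma\equiv0\).
We claim that \(\sigma\) has at most \(k/6\) ones as long as all populations
are normal. Consider a shock from \(p\) to \(q\). If \(p\le q\), then
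\(\sigma\) decreases. If \(q\le p\), then \(\sigma\le g^q(\sigma)\). In this
case, repeatedly switch on one coordinate with \(\sigma_v<g^q_v(\sigma)\).
Each switch preserves \(\sigma\le g^q(\sigma)\), and the process ends at the
least fixed point above its start. By Theorem~\ref{thm:simulation}, this is
the re-equilibrated vector. The number of ones rises by one at each switch, so
it cannot cross the gap in \eqref{eq:gap}. This proves the claim.

Symmetrically, the path from \(\sigma\equiv1\) has at most \(k/6\) zeros. As
long as all populations are normal, at least \(2k/3\) heads therefore hold a
post on one path and no post on the other.

\emph{Duration.} Put \(j=\lfloor k/(8d)\rfloor\), so that
\(j\ge N/(16d\kappa)\) for large \(n\). The population can cease to be normal
only through an exit at a time when \(j\) agents are absent. Exits occur at
total rate at most \(N\). At any given time, agents are absent independently,
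each with probability at most \(1/(1+\rho)\). The probability of leaving the
normal populations by time \(e^N\) is thus at most
\[
Ne^{N}\cdot2^{N}(1+\rho)^{-j}.
\]
Choose \(\rho_0\) with \((1+\rho_0)^{1/(16d\kappa)}\ge2e^3\). For
\(\rho\ge\rho_0\), the bound is at most \(Ne^{-2N}\le e^{-N}\). Since
\(N\ge n/2\), the remaining assertions follow.
\end{proof}

\subsection{Cycles of Shocks and the Stable Set}

Under the law of aggregate demand, Corollary~\ref{cor:forgetting}(ii) gives
the response to a repeated cycle after one round of deferred-acceptance
computations. The next result shows how completely this fails for each
violation.

\begin{theorem}
\label{thm:complexity}
Fix a substitutable choice function \(C\) that violates the law of aggregate
demand. Consider many-to-one markets in which every agent has unit demand or
is a splitter for \(C\).
\begin{enumerate}
\item[(i)] Given a cycle of length \(L\), an initial stable allocation, and a
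contract \(x\), it is PSPACE-complete to decide whether \(x\in Y_{jL}\) for
some \(j\ge0\). With \(n\) agents, the sequence \((Y_{jL})_{j\ge0}\) can have
period \(2^{\Omega(n)}\).
\item[(ii)] It is NP-complete to decide whether there are at least three
stable allocations. Unless \(\mathrm P=\mathrm{NP}\), no algorithm lists all
stable allocations in time polynomial in the size of the market and their
number.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (i).} One round of the cycle can be computed in polynomial time,
and it suffices to follow \(2^{|X|}\) rounds. Hence the problem is in PSPACE.

For hardness, take a circuit computing a map
\(\psi:\{0,1\}^k\to\{0,1\}^k\), and a starting point. Deciding whether some
iterate has first bit one is PSPACE-hard, since \(\psi\) may be the transition
map of a polynomial-space machine whose first bit records acceptance. Encode
each bit together with its negation. De Morgan's laws give a circuit of AND
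and OR gates for a map \(\Lambda\) on \(\{0,1\}^{2k}\) that acts as \(\psi\) on
these encodings.

Form a network with four groups \(P,P',Q,Q'\) of \(2k\) nodes each. Add one
node for each gate of the circuit, with \(Q\) as the input of the circuit. The
formulas of the four groups are
\[
\varphi_{P_i}=P_i\vee Q'_i,\qquad
\varphi_{P'_i}=P_i,\qquad
\varphi_{Q_i}=Q_i\vee P'_i,\qquad
\varphi_{Q'_i}=\Lambda_i,
\]
where \(\Lambda_i\) is the node of the \(i\)th output gate. Initially, the
heads of \(P'\) and \(Q'\) are the only absent agents. Group \(P\) encodes the
starting point, and every other node is zero. This is a fixed point, so it
represents a stable allocation.

The cycle consists of four pairs of shocks. Their effects follow from
Theorem~\ref{thm:simulation}.
\begin{enumerate}
\item The heads of \(P'\) enter and then exit. This copies \(P\) into \(Q\).
\item The heads of \(P\) exit and then return. This sets \(P\) to zero.
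\item The heads of \(Q'\) enter and then exit. This writes \(\Lambda(Q)\) into
\(P\).
\item The heads of \(Q\) exit and then return. This sets \(Q\) to zero.
\end{enumerate}
One round therefore applies \(\Lambda\) to \(P\). Let \(x\) be the unique post
of the head in \(P\) that encodes the negation of the first bit. At the end of
a round, \(x\) is held exactly when the first bit is one. This proves
hardness. Taking \(\psi\) to be a binary counter gives period \(2^k\) with
\(O(k)\) agents.

\emph{Part (ii).} Stability can be checked in polynomial time, so the problem
is in NP. Given a formula \(\theta\) in conjunctive normal form, take nodes
\(y_i\) and \(\bar y_i\) for its literals, and further nodes \(e_i\), \(H\),
and \(K\). Regard \(\theta\) as a formula in the unnegated variables
\(y_i,\bar y_i\), and set
\[
\varphi_{e_i}=y_i\wedge\bar y_i,\qquad
\varphi_H=\bigvee_i e_i,\qquad
\varphi_K=\theta\wedge\bigwedge_i(y_i\vee\bar y_i).
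\]
For every literal node \(y\), set \(\varphi_y=(y\vee H)\wedge(K\vee H)\).

The only fixed point with \(H=1\) is the all-one vector. The only fixed point
with \(H=K=0\) is the all-zero vector. The fixed points with \(H=0\) and
\(K=1\) correspond to the satisfying assignments of \(\theta\). By
Theorem~\ref{thm:simulation}, the market with all agents present has a third
stable allocation exactly when \(\theta\) is satisfiable. A listing algorithm
as in the statement would decide this in polynomial time: run it for the time
allowed for two outputs, and check whether it has finished with exactly two.
\end{proof}

\section{Long Memory in Random Markets}
\label{sec:random}

The markets of Section~\ref{sec:dichotomy} are designed, and departing agents
are replaced by copies. This section removes both features for one natural
violation of the law of aggregate demand.

Let \(\beta=10^{-4}\). There are \(m\) firms and \(100m\) workers. Each worker
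has unit demand and a ranked list of \(1/\beta\) acceptable contracts.
Independently for each contract, the firm is uniformly random, the contract is
\emph{senior} with probability \(\beta\) and \emph{junior} otherwise, and it
has a uniform score in \([0,1]\). A firm that is offered a senior contract
chooses only the senior contract with the highest score. Otherwise it chooses
all the junior contracts offered. These choices are substitutable.

In each period, the longest-serving worker exits, and then a new worker with
an independent list enters. The entire workforce is replaced every \(100m\)
periods. If firms obeyed the law of aggregate demand, the initial allocation
would be forgotten by then, by Corollary~\ref{cor:forgetting}.

\begin{theorem}
\label{thm:random}
For large \(m\), with probability at least \(1-e^{-m/2000}\), both of the
following hold initially and throughout the first \(e^{m/4000}\) periods.
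\begin{enumerate}
\item[(i)] On the path from the worker-optimal stable allocation, fewer than
\(m/4\) firms hold a senior contract.
\item[(ii)] On the path from the firm-optimal stable allocation, more than
\((1-\beta)m\) firms hold a senior contract.
\end{enumerate}
\end{theorem}

In particular, more than \(70\%\) of the firms have several stable
assignments, although the length of the lists is fixed as the market grows.
The proof uses two properties of a population. Put \(t=\lfloor m/4\rfloor\).
\begin{itemize}
\item[(G1)] For each set \(T\) of \(t\) firms, fewer than \(t\) workers have a
senior contract with a firm in \(T\) that is preceded on their list only by
contracts with firms in \(T\).
\item[(G2)] For each set \(O\) of between \(\beta m\) and \(2\beta m\) firms,
some worker has a senior contract with a firm in \(O\) that is preceded on his
list only by junior contracts with firms outside \(O\).
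\end{itemize}

\begin{lemma}
\label{lem:good}
For large \(m\), a population of \(100m\) or \(100m-1\) independent workers
satisfies \textup{(G1)} and \textup{(G2)} with probability at least
\(1-3e^{-m/1000}\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemma~\ref{lem:good} and a union bound, all populations in the stated
periods satisfy (G1) and (G2) with probability at least \(1-e^{-m/2000}\).
Assume that they do.

For an allocation \(Y\) in population \(p\), let \(T(Y)\) be the firms that
hold a senior contract. Let \(O(Y)\) be the firms with no senior contract in
\(\Gamma_{W_p}(Y)\). If \(Y\) is stable, these sets are complements, by
Proposition~\ref{prop:known}(i). An exit weakly benefits the remaining
workers, so it can only shrink \(T\). An entry weakly harms the incumbent
workers, so it can only shrink \(O\).

\emph{Part (i).} Let \(Y\) be worker-quasi-stable. A firm outside \(T(Y)\) is
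willing to sign each of its contracts. Hence a worker who holds a senior
contract ranks above it only contracts with firms in \(T(Y)\). Distinct firms
in \(T(Y)\) employ distinct workers, so (G1) gives \(|T(Y)|\ne t\).

Worker-proposing deferred acceptance passes through worker-quasi-stable
allocations and changes \(|T|\) by at most one at each step. It therefore
preserves \(|T|<t\). This applies to the run from the empty allocation, which
produces the worker-optimal stable allocation, and to the run after each
entry. Exits also preserve \(|T|<t\).

\emph{Part (ii).} Let \(Y\) be firm-quasi-stable. Firms outside \(O(Y)\) hold
no junior contract. If \(\beta m\le|O(Y)|\le2\beta m\), the worker given by
(G2) holds none of the contracts that precede his senior contract with a firm
in \(O(Y)\). That senior contract then belongs to \(\Gamma_{W_p}(Y)\), a
contradiction. Hence \(|O(Y)|\notin[\beta m,2\beta m]\).

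Removing a worker changes \(|O|\) by at most \(1/\beta\), and so does each
step of firm-proposing deferred acceptance. For large \(m\), re-equilibration
after an exit therefore preserves \(|O|<\beta m\). Entries preserve it as
well. Finally, the firms in \(O(\emptyset)\) have no senior contract at all,
so (G2) gives \(|O(\emptyset)|<\beta m\). Firm-proposing deferred acceptance
from the empty allocation then yields \(|O|<\beta m\) at the firm-optimal
stable allocation.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Substitutability makes re-equilibration well defined along every history of
entries and exits. The law of aggregate demand determines how long that
history can matter. Under the law, the influence of the initial allocation is
attached to individual relationships and ends with them. Under any violation,
a market can pass that influence from one generation to the next for an
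exponentially long time.

The dichotomy concerns domains. It does not say that every market containing a
violation has long memory, and its lower bound requires short absences.
Theorem~\ref{thm:random} shows that long memory occurs with high probability
in one random model, with constants that we have not tried to optimize. It
remains open to locate the threshold for long memory in such models, as a
function of the share of firms that violate the law and of the length of
workers' lists.

\appendix

\section{Omitted Proofs}
\label{app:proofs}

\subsection{Proofs for Section~\ref{sec:states}}

\begin{proof}[Proof of Lemma~\ref{lem:states}]
\emph{Part (i).} Let \((A,B)\) be a fixed point of \(G_p\), and put
\(Y=A\cap B\). The fixed-point equations give
\begin{equation}
\label{eq:choices}
Y=C_{W_p}(A)=C_{F_p}(B).
\end{equation}
Hence \(Y\subseteq X_p\), and \(C_W(Y)=C_F(Y)=Y\) by IRC. Let
\(x\in X_p\setminus Y\). If \(x\notin B\), then \(x\in R_W(A)\subseteq A\), and
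IRC gives \(x\notin\Gamma_{W_p}(Y)\). If \(x\notin A\), then similarly
\(x\notin\Gamma_{F_p}(Y)\). Thus \(Y\) is stable.

Conversely, let \(Z\in S(p)\), and define
\[
E=\bigl(X_p\cap\Gamma_{W_p}(Z)\bigr)\setminus Z,\qquad
A^Z=X_{F_p}\setminus E,\qquad
B^Z=X_{W_p}\setminus R_W(A^Z).
\]
A present worker rejects each of his contracts \(x\in A^Z\setminus Z\) from
\(Z\cup\{x\}\). By substitutability, he rejects it from \(A^Z\). IRC then gives
\(C_{W_p}(A^Z)=Z\), so \(B^Z\cap X_p=Z\cup E\). By stability, each \(x\in E\)
is rejected by its firm from \(Z\cup\{x\}\). The same reasoning gives
\(C_{F_p}(B^Z)=Z\), so \(X_{F_p}\setminus R_F(B^Z)=A^Z\). Hence
\(s^Z=(A^Z,B^Z)\) is a fixed point with allocation \(Z\).

\emph{Part (ii).} By symmetry, assume \(p\le q\). Write \(s=(A,B)\) and
\(Y=Y(s)\). Since \(s\le G_q(s)\), the iterates increase to the least fixed
point \(s'=(A',B')\) of \(G_q\) above \(s\). We have \(Y\subseteq A'\), so
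\eqref{eq:choices} and IRC give \(Y\trianglelefteq Y(s')\). The same argument
shows that \(Y(\cdot)\) preserves order on the fixed points of \(G_q\).

Now let \(Z\in S(q)\) satisfy \(Y\trianglelefteq Z\), and form \(E\) and
\(s^Z\) in population \(q\). For \(w\in W_q\), path independence gives
\[
C_w(Z\cup A)=C_w(Z\cup Y)=Z_w.
\]
By IRC, no contract of \(A\) lies in \(E\). Since
\(A\subseteq X_{F_p}\subseteq X_{F_q}\), it follows that \(A\subseteq A^Z\).
Therefore
\[
B^Z=X_{W_q}\setminus R_W(A^Z)\subseteq X_{W_p}\setminus R_W(A)=B.
\]
Thus \(s\le s^Z\), so \(s'\le s^Z\) and \(Y(s')\trianglelefteq Z\). Hence
\(Y(s')\) is the re-equilibrated allocation.
\end{proof}

\subsection{Proofs for Section~\ref{sec:violation}}

\begin{proof}[Proof of Lemma~\ref{lem:splitter}]
Take two nested sets that violate the law of aggregate demand, and pass from
the smaller to the larger one contract at a time. This gives a set \(U'\) and
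a contract \(z\notin U'\) with \(|C(U'\cup\{z\})|<|C(U')|\). Put \(U=C(U')\).
By path independence, \(C(U)=U\) and \(C(U\cup\{z\})=C(U'\cup\{z\})\). If
\(z\) were rejected from \(U\cup\{z\}\), IRC would give
\(C(U\cup\{z\})=U\), a contradiction. So \(C(U\cup\{z\})\) consists of \(z\)
and at most \(|U|-2\) elements of \(U\).
\end{proof}

\subsection{Proofs for Section~\ref{sec:random}}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Fix a set \(T\) of \(t\) firms, and put \(\alpha=t/m\le1/4\). A worker has a
contract of the kind described in (G1) with probability at most
\[
\beta\sum_{j\ge1}\alpha^j\le\tfrac43\beta\alpha.
\]
The probability that at least \(t\) workers have one is at most
\[
\left(\frac{100em}{t}\cdot\frac43\beta\alpha\right)^t
=\left(\frac{e}{75}\right)^t.
\]
For large \(m\), there are at most \((em/t)^t\le(5e)^t\) choices of \(T\).
Hence (G1) fails with probability at most \((e^2/15)^t\le2^{-t}\).

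Next fix a set \(O\) of \(\gamma m\) firms, where \(\beta\le\gamma\le2\beta\).
Put \(\delta=1-(1-\beta)(1-\gamma)\), so that \(\beta\le\delta\le2\gamma\). A
worker has a contract of the kind described in (G2) with probability
\[
\beta\gamma\sum_{j=0}^{1/\beta-1}(1-\delta)^j
=\beta\gamma\,\frac{1-(1-\delta)^{1/\beta}}{\delta}
\ge\frac{1-e^{-1}}{2}\,\beta\ge0.3\beta.
\]
The probability that no worker has one is at most
\(e^{-0.3\beta(100m-1)}\le2e^{-0.003m}\). The number of choices of \(O\) is at
most \((e/(2\beta))^{2\beta m}\le e^{0.002m}\). Hence (G2) fails with
probability at most \(2e^{-m/1000}\). Since \(2^{-t}\le e^{-m/1000}\) for large
\(m\), the lemma follows.
\end{proof}

\end{document}
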